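\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\begin{document}
\title{One Hop of Message Sharing Goes a Long Way --\\ Flows, Separators and the Degrees of Freedom of\\ X Networks with Transmitter Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fully connected $K\times K$ X network has $K/2+O(1)$ degrees of freedom (DoF). This work determines how much is gained when each transmitter shares its messages with a few others. For every sharing pattern of bounded degree, the gain over $K/2$ is characterized within a factor $O(\log K)$ by a vertex separator parameter of the pattern. For the spiral pattern, where the messages of each transmitter are known to $M\geq 2$ consecutive transmitters, the gain is $\sqrt{K(M-1)}$ up to absolute constants. The gains previously known for this pattern are $O(M)$. For nearest neighbor sharing on a two dimensional lattice the gain is $\Theta(K^{2/3})$. For the best pattern, it is $\Theta(\sqrt K)$ with two transmitters per message and $\Omega(K/\log K)$ with three. The outer bounds hold for arbitrary codes. The gains arise because, although no message is ever forwarded, a chain of unrelated messages for the same receiver can do the work of a multihop backhaul route.
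\end{abstract}

\section{Introduction}
Without cooperation, a fully connected network of $K$ transmitters and $K$ receivers has $K/2$ degrees of freedom (DoF) if each transmitter serves one receiver \cite{CJ_IC}. It has $K^2/(2K-1)$ DoF if each transmitter has a message for every receiver, which is the X network \cite{CJ_X}. With full transmitter cooperation it has $K$ DoF. Between these extremes lies a basic question about coordinated multipoint (CoMP) transmission. If each message is known to only a few transmitters, how does the gain over $K/2$ grow with the size of the network, and how does it depend on who shares with whom?

The known answers are pessimistic. Annapureddy, El Gamal and Veeravalli \cite{AEV12} study the interference channel under the spiral assignment, which gives each message to $M$ consecutive transmitters. They show that the sum DoF are at most $\lceil (K+M-1)/2\rceil$, so the gain is bounded as $K$ grows. The same authors show in \cite{EAV14} that the gain is $o(K)$ for all local assignments and for all assignments with $M=2$, and they ask whether it can be linear in $K$ when $M\geq 3$. The X version of the problem, where different parts of a receiver's data are given to different groups of transmitters, goes back to \cite{AEV11}. With $K$ transmit sets of size $M$, one can use the interference channel schemes of \cite{AEV12}. One can also form disjoint clusters of $M$ transmitters, which achieves $K^2/(2K-M)$ DoF \cite{SGJ}. Either way the gain is $O(M)$. To the best of our knowledge no larger gain has been established in this setting, and the order of the gain has remained open even for the spiral assignment with $M=2$. A related line of work on cache aided networks and wireless MapReduce \cite{MN,XTL,BW} allows a separate message for every set of $M$ transmitters. There, every transmitter may cooperate with every other one, which is what a sparse sharing pattern rules out.

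In this work we settle the order of the gain for X networks. It is determined up to constants for the spiral assignment, for lattices, and for the best assignment with $M=2$. It is determined up to a factor $O(\log K)$ for every assignment of bounded degree. The gain is governed by how hard it is to break the sharing pattern into small pieces, and it can be far larger than $M$. Sharing with one neighbor on a ring gains at most one DoF in the interference channel, but it gains $\Theta(\sqrt K)$ DoF in the X network. Sharing with two well chosen neighbors gains $\Omega(K/\log K)$ DoF. We do not decide whether a bounded $M$ can give a gain linear in $K$. That question, posed for the interference channel in \cite{EAV14}, is left open for both networks.

The main contribution is the achievable scheme. Suppose a transmitter needs a symbol that is known only at a distant transmitter. It uses in its place a symbol that it does know, intended for the same receiver. The error is a telescoping sum of differences along a path, and each difference is known to one transmitter on that path. When these differences are transmitted, they correct the error over the air, and each also delivers a new symbol to the receiver. Thus the route carries useful data at the baseline rate of $1/2$ DoF per user.

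Several ingredients come from earlier work. The signal spaces are the monomial spaces of \cite{CJ_IC,CJ_X}. The idea that a receiver may recover an entire polynomial in the channel gains, and then process it at will, is from Niesen and Whiting \cite{NW} and Shomorony and Avestimehr \cite{SA}. We differentiate this polynomial, which is an infinitesimal form of the pairing of channel states in ergodic alignment \cite{NGJV}. The use of one coded symbol to serve two transmitters is the coded multicasting of \cite{JCM,LMYA}. The outer bound is obtained by averaging the bound of \cite[Theorem 1]{AEV12}. Flows are related to separators in the manner of Leighton and Rao \cite{LR}, using the random partition of Calinescu, Karloff and Rabani \cite{CKR}.

\section{Definitions}\label{sec:def}
Let $[K]=\{1,2,\cdots,K\}$, with $K\geq 2$.

\begin{definition}[Assignment, Order $M$ and Degree $\Delta$]
An assignment is a list of transmit sets $\cT_s\subset[K]$, $s\in[K]$, with $s\in\cT_s$. The messages that originate at Transmitter $s$ are collectively called Source $s$, and they are known to the transmitters in $\cT_s$. The order of the assignment is $M=\max_s|\cT_s|$. Its degree $\Delta$ is the largest number of transmit sets that contain any one transmitter. For a set of sources $\cA$, let $\cT(\cA)=\bigcup_{s\in\cA}\cT_s$.
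\end{definition}

\begin{definition}[Sharing Graph and Fragmentation Number $\phi$]
The vertices of the sharing graph are the transmitters. Two of them are adjacent if some transmit set contains both. The fragmentation number is
\begin{equation}
\phi=\min_{\cZ\subset[K]}\Big(|\cZ|+\frac1K\sum_{\cC}|\cC|^2\Big),
\end{equation}
where $\cC$ ranges over the connected components that remain when the vertices in $\cZ$ are deleted.
\end{definition}
This is a variant of the vertex integrity \cite{BES}, with the size of the largest component replaced by the average size of the component of a vertex.

The next two definitions describe the objects that yield inner and outer bounds, respectively.

\begin{definition}[Flow, Value $F$ and Congestion $\gamma$]
A flow assigns a rational weight $f(\pi)\geq0$ to each simple path $\pi$ of the sharing graph, so that for every ordered pair $(v,k)$ the paths from $v$ to $k$ have total weight at most $1$. The single vertex $v$ counts as a path from $v$ to $v$, and it always has weight $1$. The value of the flow is $F=\sum_\pi f(\pi)$. The flow has congestion at most $\gamma$ if, for each vertex, the paths that contain it as an interior vertex have total weight at most $\gamma$.
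\end{definition}

\begin{definition}[Cover and Cost $\kappa$]
A cover is a finite list of subsets $\cA\subset[K]$ in which every source appears the same number $\mu\geq1$ of times. Its cost is
\begin{equation}
\kappa=\frac1\mu\sum_{\cA}\Big(|\cT(\cA)|-|\cA|+\frac{|\cT(\cA)|^2}{K}\Big).
\end{equation}
\end{definition}

For a matrix $G$, we write $G_{\cB,\cV}$ for the submatrix with rows in $\cB$ and columns in $\cV$, and $G_{*,\cV}$ if all rows are kept.

\section{System Model}
\subsection{The Channel}
At channel use $t$, Receiver $j\in[K]$ observes
\begin{equation}
Y_j(t)=\sum_{k\in[K]}H_{jk}(t)X_k(t)+Z_j(t).
\end{equation}
The input $X_k(t)$ of Transmitter $k$ has average power at most $P$. The noise terms $Z_j(t)$ are independent Gaussians with zero mean and unit variance. The gains $H_{jk}(t)$ are i.i.d.\ across $j,k,t$, with bounded support and a bounded density. All quantities are real. The collection $\cH$ of all channel gains is known to every node. The outer bounds allow this knowledge to be noncausal. In the achievable schemes the transmitters use only the current channel matrix $H(t)$.

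\subsection{Message Sharing}
There are $K^2$ independent messages $W_{js}$, $j,s\in[K]$. Message $W_{js}$ belongs to Source $s$ and is desired by Receiver $j$. The codeword of Transmitter $k$ is an arbitrary function of $\cH$ and of the messages $\{W_{js}: j\in[K],\ k\in\cT_s\}$. The transmitters exchange nothing else. In particular, they cannot pass on messages that were shared with them. The receivers do not cooperate and have no side information about the messages.

\subsection{DoF}
Let $C_\Sigma(P)$ be the sum capacity, defined in the usual way with vanishing average probability of error. The sum DoF and the cooperation gain of an assignment are
\begin{equation}
\eta=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P},\qquad\qquad \Gamma=\eta-\frac K2 .
\end{equation}

\section{Results: The Sharing Pattern Determines the Gain}
Our first theorem states that every flow yields a coding scheme and every cover yields a converse.

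\begin{theorem}\label{thm:main}
For any assignment, any flow of value $F$ and congestion at most $\gamma$, and any cover of cost $\kappa$,
\begin{equation}
\frac{F+K}{12(K+\gamma)}\ \leq\ \Gamma\ \leq\ \frac\kappa2 .\label{eq:main}
\end{equation}
\end{theorem}

The second theorem states that the two sides of \eqref{eq:main} are close whenever the degree is bounded.

\begin{theorem}\label{thm:phi}
For any assignment of degree $\Delta$ and fragmentation number $\phi$,
\begin{equation}
\frac{\phi}{96(1+\ln K)}\ \leq\ \Gamma\ \leq\ \frac32\,\Delta\,\phi .
\end{equation}
\end{theorem}

For the most natural assignments, Theorem \ref{thm:main} gives the exact order with no logarithmic loss. We begin with the spiral.

\begin{corollary}\label{cor:spiral}
Let $2\leq M\leq K$ and $\cT_s=\{s,s+1,\cdots,s+M-1\}$ modulo $K$. Then
\begin{equation}
\frac1{18}\sqrt{K(M-1)}\ \leq\ \Gamma\ \leq\ 3\sqrt{K(M-1)} .
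\end{equation}
\end{corollary}
\begin{proof}
Let $x=\sqrt{K(M-1)}$ and $R=\lfloor x\rfloor$, so that $M-1\leq R<K$ and $R\geq x/2$. For each $v$ and each $0\leq i<R$, send one unit of flow from $v$ to $v+i$ in steps of length $M-1$, the last step possibly shorter. This path has at most $i/(M-1)$ interior vertices. The flow is invariant under rotation, so its congestion is at most $\sum_{i<R}i/(M-1)\leq K/2$. Since $F=KR$, we obtain $\Gamma\geq (R+1)/18\geq x/18$.

For the converse, use the $K$ cyclic intervals of $R$ sources. Here $\mu=R$ and $|\cT(\cA)|\leq R+M-1\leq2R$. Hence $\kappa\leq K(M-1)/R+4R\leq 6x$.
\end{proof}

Next, let the transmitters form a lattice and share with adjacent sites. The wireless channel remains fully connected.

\begin{corollary}\label{cor:lattice}
Fix $D\geq1$. Index the $K=n^D$ transmitters by $(\mathbb Z/n\mathbb Z)^D$, and let $\cT_s=\{s,s+e_1,\cdots,s+e_D\}$, where the $e_i$ are the unit vectors. Then $\Gamma=\Theta(K^{D/(D+1)})$.
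\end{corollary}
\begin{proof}
Let $\ell=\lfloor K^{1/(D+1)}\rfloor\leq n$, and consider the box $\{0,\cdots,\ell-1\}^D$. Fix a path of at most $D\ell$ steps from $0$ to each point of the box, and give unit weight to all translates of these paths. Then $F=K\ell^D$ and the congestion is at most $D\ell^{D+1}\leq DK$. So $\Gamma\geq \ell^D/(12(D+1))$.

The $K$ translates of the box form a cover with $\mu=\ell^D$ and $|\cT(\cA)|\leq\ell^D+D\ell^{D-1}$. Its cost is at most $DK/\ell+(D+1)^2\ell^D$.
\end{proof}

Finally, let $\Gamma^*(K,M)$ be the largest gain over all assignments of order at most $M$, with no restriction on the degree. From \cite{CJ_X} we know that $\Gamma^*(K,1)=K/(4K-2)$.

\begin{corollary}\label{cor:best}
For all $K\geq2$,
\begin{align}
\frac{\sqrt K}{18}\ \leq\ \Gamma^*(K,2)\ &\leq\ 2\sqrt K+3,\\
\frac{K}{24\lceil\log_2K\rceil}\ \leq\ \Gamma^*(K,M)\ &\leq\ \frac K2\qquad\mbox{ for } M\geq3 .
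\end{align}
Thus the exponent $\lim_{K\to\infty}\log\Gamma^*(K,M)/\log K$ equals $0$ for $M=1$, $1/2$ for $M=2$, and $1$ for every $M\geq3$.
\end{corollary}
\begin{proof}
For $M=2$, the lower bound is Corollary \ref{cor:spiral}. The upper bound follows from the cover constructed in Appendix \ref{app:two}.

For $M\geq3$, the upper bound is $\eta\leq K$. For the lower bound, identify the transmitters with $\mathbb Z/K\mathbb Z$ and let $\cT_s=\{s,2s,2s+1\}$. This is the generalized de Bruijn pattern \cite{II}. Let $r=\lceil\log_2K\rceil$, and consider the $K2^r$ walks with $r$ steps of the form $v\mapsto 2v+\beta$, $\beta\in\{0,1\}$. The walks from $v$ end at the points $2^rv+i$, $0\leq i<2^r$, so they reach every vertex. The map $(v,\beta)\mapsto 2v+\beta$ is two-to-one modulo $K$. Hence, at each step, each vertex is occupied by exactly $2^r<2K$ walks.

Choose one walk for each ordered pair, delete its loops, and give the resulting path unit weight. Then $F=K^2$ and the congestion is at most $2K(r-1)$. By Theorem \ref{thm:main}, $\Gamma\geq K/(24r)$.
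\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Bounding $\Gamma$ from below}
We first convert the wireless network into a virtual channel that has a freely designed linear part. We then describe a coding unit for the virtual channel, and combine units according to the flow.

\subsubsection{A Virtual Channel}
Call a $K\times K$ matrix \emph{regular} if all its square submatrices are invertible. An $(a,b)$ virtual channel is the noiseless channel
\begin{equation}
y_j=\sum_{k\in[K]}G_{jk}\,x_k+\sum_{k\in[K]}N_{jk}(G)\,c_k,\qquad j\in[K].\label{eq:virtual}
\end{equation}
Transmitter $k$ chooses $b$ \emph{main inputs} $x_k\in\mathbb R^b$ and $a$ \emph{side inputs} $c_k\in\mathbb R^a$. Receiver $j$ observes $y_j\in\mathbb R^b$. The regular matrix $G$ is imposed on us. The $b\times a$ matrices $N_{jk}(G)$ are ours to choose. In other words, any linear function of all the side inputs may be added to any output.

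\begin{lemma}\label{lem:virtual}
Suppose that for every regular $G$ there is a choice of the $N_{jk}(G)$, and a linear scheme respecting the assignment, that delivers $L$ independent real message symbols in one use of \eqref{eq:virtual}. Then $\eta\geq L/(a+b)$.
\end{lemma}
\begin{proof}
Let $\cP_n$ be the space of real polynomials in $K^2$ variables $h=(h_{jk})$ with degree less than $n$ in each variable. Start from any regular matrix, such as a Cauchy matrix, and choose $n$ distinct values close to each of its entries. This gives a product grid $\cG$ of $n^{K^2}$ regular matrices. Every function on $\cG$ is interpolated by a unique element of $\cP_n$. We will simulate one use of \eqref{eq:virtual} for each $G\in\cG$, with inputs $x_k(G),c_k(G)$ formed from fresh message symbols.

For a vector $p$ of $a$ polynomials, define
\begin{equation}
\mathsf D_G\,p=\sum_{j,k}N_{jk}(G)\,\frac{\partial p}{\partial h_{jk}}(G)\ \in\ \mathbb R^b .
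\end{equation}
Transmitter $k$ finds $p_k\in\cP_n^a$, and then $p'_k\in\cP_n^b$, such that
\begin{equation}
p_k(G)=c_k(G),\qquad p'_k(G)=x_k(G)-\mathsf D_G\,p_k,\qquad\forall G\in\cG .
\end{equation}
This requires only its own inputs. Each of the $a+b$ component polynomials is allotted $(n+1)^{K^2}$ channel uses, the same ones at all transmitters. During these channel uses the transmitter sends the value of that component at $H(t)$. Apart from noise, Receiver $j$ observes values of the components of
\begin{equation}
q_j=\sum_kh_{jk}\,p_k\in\cP_{n+1}^a,\qquad q_j'=\sum_kh_{jk}\,p'_k\in\cP_{n+1}^b .
\end{equation}
A nonzero polynomial almost surely does not vanish at a fresh $H(t)$. Each new sample therefore reduces by one the dimension of the subspace of $\cP_{n+1}$ that vanishes at all samples so far. Hence $(n+1)^{K^2}$ samples almost surely determine each component, and Receiver $j$ recovers $q_j,q'_j$. By the product rule,
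\begin{align}
q'_j(G)+\mathsf D_G\,q_j&=\sum_kG_{jk}\big(p'_k(G)+\mathsf D_G\,p_k\big)+\sum_kN_{jk}(G)\,p_k(G)\\
&=\sum_kG_{jk}\,x_k(G)+\sum_kN_{jk}(G)\,c_k(G),
\end{align}
which is the output of \eqref{eq:virtual}. Thus $Ln^{K^2}$ symbols are delivered in a block of $(a+b)(n+1)^{K^2}$ channel uses.

Now restore the noise. The transmitted signals are linear in the symbols, with bounded coefficients, so each symbol may have power $\theta P$ for a constant $\theta>0$. The decoder is linear. It returns each symbol free of interference, in Gaussian noise whose variance $\sigma^2$ depends only on the channel gains in the block and is almost surely finite. Coding each symbol position across blocks achieves the rate $\mathrm E\,\frac12\log(1+\theta P/\sigma^2)$ per block, which is one DoF by Fatou's lemma. Letting $n\to\infty$ proves the lemma.
\end{proof}

If only side inputs are used, each symbol occupies one side input and one output, which gives $K/2$ DoF. A gain results whenever we deliver more symbols than we use side inputs.

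\subsubsection{A Coding Unit}
A unit is specified by a transmitter $v$ called the leader, a set $\cV$ of $R\geq1$ transmitters called helpers, a path $\pi_k$ from $v$ to each $k\in\cV$, and a set $\cB$ of $R$ receivers. Let $I$ be the total number of interior vertices of the $R$ paths, counted with multiplicity. The unit delivers a matrix of symbols $S=(S_{jk})_{j\in[K],k\in\cV}$, whose row $j$ is intended for Receiver $j$. It also delivers $RI$ further symbols. All symbols are fresh, i.e., no two positions in the scheme use the same one.

\paragraph{Chains.} Fix $j\in\cB$ and $k\in\cV$ with $k\neq v$. Write $\pi_k=(v_0,v_1,\cdots,v_\ell)$, where $v_0=v$ and $v_\ell=k$. For $i=1,\cdots,\ell$, choose a source $s_i$ whose transmit set contains both $v_{i-1}$ and $v_i$, and let $w_i$ be a symbol of the message $W_{js_i}$. Define
\begin{equation}
S_{jk}=w_1,\qquad \hat S_{jk}=w_\ell .
\end{equation}
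The leader knows $S_{jk}$, and Helper $k$ knows $\hat S_{jk}$. Each interior transmitter $v_i$ knows both $w_i$ and $w_{i+1}$. It sends the side input $w_i-w_{i+1}$. Note that
\begin{equation}
S_{jk}-\hat S_{jk}=\sum_{i=1}^{\ell-1}(w_i-w_{i+1})\label{eq:telescope}
\end{equation}
is a sum of side inputs.

Every remaining entry $S_{jk}$ is a symbol of the leader's own message $W_{jv}$. If $v\in\cV$, set $\hat S_{jv}=S_{jv}$ for $j\in\cB$. Now the leader knows all of $S$, and Helper $k$ knows column $k$ of the $R\times R$ matrix $\hat S$.

\paragraph{The leader.} Define two matrices, with rows and columns indexed by $\cV$,
\begin{equation}
U=G_{\cB,\cV}^{-1}\,S_{\cB,\cV},\qquad\quad \hat U=G_{\cB,\cV}^{-1}\,\hat S .
\end{equation}
The matrix $S-G_{*,\cV}U$ vanishes in the rows $\cB$. The leader sends its other $(K-R)R$ entries as side inputs. It also sends the $R(R-1)/2$ entries above the diagonal of the skew-symmetric matrix $U-U^{\mathsf T}$.

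\paragraph{The helpers.} The unit reserves $R$ of the $b$ coordinates of the virtual channel, indexed by $l\in\cV$. Helper $k$ knows column $k$ of $\hat U$. It sends $\hat U_{lk}$ as its main input in coordinate $l$. All other main inputs in these coordinates are zero. The main inputs therefore contribute the matrix $G_{*,\cV}\,\hat U^{\mathsf T}$, whose row $j$ appears at Receiver $j$.

\subsubsection{Decoding}
The discrepancy between the desired matrix and the contribution of the main inputs is
\begin{equation}
S-G_{*,\cV}\hat U^{\mathsf T}=\big(S-G_{*,\cV}U\big)+G_{*,\cV}\big(U-U^{\mathsf T}\big)+G_{*,\cV}\Big(G_{\cB,\cV}^{-1}\big(S_{\cB,\cV}-\hat S\big)\Big)^{\mathsf T}.\label{eq:key}
\end{equation}
The first two terms are linear functions of the side inputs of the leader. By \eqref{eq:telescope}, the third is a linear function of the side inputs along the chains. We choose the $N_{jk}(G)$ to add the right side of \eqref{eq:key} to the reserved coordinates. Receiver $j$ then observes exactly row $j$ of $S$.

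In addition, each chain input $w_i-w_{i+1}$ is copied to one further output of the receiver that desires these symbols. We use coordinates that no unit has reserved, where all main inputs are zero. This receiver has already obtained $w_1=S_{jk}$, so it recovers $w_2,\cdots,w_\ell$ in turn.

Each symbol of the unit thus occupies exactly one output at its receiver. The unit delivers $KR+RI$ symbols, and it uses $(K-R)R+R(R-1)/2+RI$ side inputs. The number of symbols exceeds the number of side inputs by
\begin{equation}
R(R+1)/2,\label{eq:surplus}
\end{equation}
regardless of the lengths of the paths. We call this the surplus of the unit.

\subsubsection{Combining Units According to the Flow}
We may take $\gamma$ to be the actual congestion, which is rational. For each leader $v$, draw a random \emph{plan} as follows. Independently for each $k$, select a path $\pi$ from $v$ to $k$ with probability $f(\pi)$, and select no path with the remaining probability. The endpoints of the selected paths are the helpers. Their number $R$ is at least $1$, because $v$ is always selected, and the sum of $\mathrm E R$ over all leaders is $F$.

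Choose a positive integer $Q$ such that $Q\gamma$ is an integer and $Q\Pr(\mbox{plan})/R$ is a multiple of $K$ for every plan. For every leader and every plan, use $Q\Pr(\mbox{plan})/R$ units. Among these units, let $\cB$ run equally often through the $K$ cyclic intervals of length $R$. All receivers then obtain the same number of symbols. By \eqref{eq:surplus}, the total surplus is
\begin{equation}
E=\sum_v Q\,\frac{\mathrm E R+1}{2}=\frac{Q(F+K)}2,
\end{equation}
and this is a multiple of $K$.

A unit uses at most $KR$ side inputs at its leader, and $R$ side inputs at each interior vertex of each path. So each transmitter sends at most $QK$ side inputs as a leader and at most $Q\gamma$ as an interior vertex. Set
\begin{equation}
a=Q(K+\gamma),\qquad b=a+E/K .
\end{equation}
Let $C\leq Ka$ be the total number of side inputs used. Each receiver uses $(C+E)/K\leq b$ outputs. There remain $Ka-C$ unused side inputs and exactly as many unused outputs. Match them arbitrarily. Each transmitter has a message for every receiver, so each matched pair delivers one more symbol.

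We have now delivered $Kb$ symbols. Since $F\leq K^2$, we have $E/K\leq QK\leq a$, so that $a+b\leq3a$. Lemma \ref{lem:virtual} gives
\begin{equation}
\Gamma\ \geq\ \frac{Kb}{a+b}-\frac K2\ =\ \frac{E}{2(a+b)}\ \geq\ \frac{E}{6a}\ =\ \frac{F+K}{12(K+\gamma)} .
\end{equation}

\subsection{Bounding $\Gamma$ from above}
\subsubsection{A Bound for One Set of Sources}
The following is the bound of \cite[Theorem 1]{AEV12}, adapted to the X network. We include the short proof.

\begin{lemma}\label{lem:cut}
Let $\cA$ be a set of sources and $\cB$ a set of receivers with $|\cB|=|\cT(\cA)|$. Then all achievable rates $R_{js}$ satisfy
\begin{equation}
\sum_{(j,s):\ s\in\cA\ \mathrm{or}\ j\in\cB}R_{js}\ \leq\ \frac{|\cB|}2\log P+O(1)\qquad\mbox{as } P\to\infty.\label{eq:cut}
\end{equation}
\end{lemma}
\begin{proof}
Let $\cW_1$ be the messages with $j\in\cB$, let $\cW_2$ be those with $j\notin\cB$ and $s\in\cA$, and let $\cW_0$ be the rest. By Fano's inequality, for block length $n$, the left side of \eqref{eq:cut} multiplied by $n$ is at most $o(n)$ plus
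\begin{align}
&I(\cW_1;Y_\cB^n\mid\cW_0,\cH)+I(\cW_2;Y_{[K]}^n\mid\cW_0,\cW_1,\cH)\nonumber\\
&\qquad=I(\cW_1,\cW_2;Y_\cB^n\mid\cW_0,\cH)+I(\cW_2;Y_{\cB^c}^n\mid Y_\cB^n,\cW_0,\cW_1,\cH).
\end{align}
The first term on the right is at most $n\big(\frac{|\cB|}2\log P+O(1)\big)$.

For the second term, note that $\cW_0,\cW_1,\cH$ determine the codewords of all transmitters outside $\cT(\cA)$. Let $J(t)=H_{\cB^c,\cT(\cA)}(t)\,H_{\cB,\cT(\cA)}(t)^{-1}$. Then $Y_{\cB^c}(t)-J(t)Y_\cB(t)$ equals a known quantity plus $Z_{\cB^c}(t)-J(t)Z_\cB(t)$. The second term is therefore at most $\frac n2\,\mathrm E\log\det(\mathrm{Id}+JJ^{\mathsf T})$, which does not depend on $P$.

This expectation is finite. The entries of $J$ are at most a constant times $1/|\det H_{\cB,\cT(\cA)}|$. This determinant is a product of successive Schur complements, and each of these is one channel gain minus a function of other gains. Since the gains have bounded support and bounded density, $\log|\det H_{\cB,\cT(\cA)}|$ is integrable.
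\end{proof}

\subsubsection{Averaging over the Cover}
Let $(d_{js})$ be a limit point of normalized achievable rate tuples whose sum tends to $\eta$. Write $d_\cA=\sum_{s\in\cA}\sum_jd_{js}$ and $t_\cA=|\cT(\cA)|$. Averaging \eqref{eq:cut} over all sets $\cB$ of size $t_\cA$ gives
\begin{equation}
d_\cA+\frac{t_\cA}K(\eta-d_\cA)\leq t_\cA .
\end{equation}
In particular $d_\cA\leq t_\cA$, and hence
\begin{equation}
Kd_\cA\leq t_\cA(K-\eta)+t_\cA^2 .\label{eq:oneset}
\end{equation}
Let $g=\frac1\mu\sum_\cA(t_\cA-|\cA|)\geq0$, so that $\frac1\mu\sum_\cA t_\cA=K+g$. Sum \eqref{eq:oneset} over the cover and divide by $\mu$. This gives
\begin{equation}
K\eta\ \leq\ (K+g)(K-\eta)+\frac1\mu\sum_\cA t_\cA^2\ \leq\ K^2-K\eta+K\kappa .
\end{equation}
Therefore $\Gamma\leq\kappa/2$, which completes the proof of Theorem \ref{thm:main}.\hfill$\square$

\section{Proof of Theorem \ref{thm:phi}}
\subsection{From a Separator to a Cover}
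Let $\cZ$ attain $\phi$. For each remaining component $\cC$, form the set $\cA$ of all sources whose transmit sets meet $\cC$. Each source with $\cT_s\subset\cZ$ forms a set by itself, for which we put $\cC=\emptyset$. No transmit set meets two components, so this is a partition of the sources.

Let $z_\cA=|\cT(\cA)\cap\cZ|$. Then $t_\cA=|\cC|+z_\cA$, and $t_\cA^2\leq|\cC|^2+2Kz_\cA$. Each transmitter lies in at most $\Delta$ transmit sets, so $\sum_\cA z_\cA\leq\Delta|\cZ|$. It follows that
\begin{equation}
\kappa\ \leq\ 3\Delta|\cZ|+\frac1K\sum_\cC|\cC|^2\ \leq\ 3\Delta\phi .
\end{equation}
The upper bound now follows from Theorem \ref{thm:main}.

\subsection{From a Maximum Flow to a Separator}
Let $F^*$ be the largest value of a flow with congestion at most $K$. Theorem \ref{thm:main} gives $\Gamma\geq F^*/(24K)$. It therefore suffices to prove that
\begin{equation}
\phi\leq 4(1+\ln K)\,F^*/K.\label{eq:flowcut}
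\end{equation}
The value $F^*$ is that of a finite linear program with rational data. By duality, there are numbers $z_v\geq0$ and $y_{vk}\geq0$ with
\begin{equation}
K\sum_vz_v+\sum_{v,k}y_{vk}=F^*,
\end{equation}
such that for every path from $v$ to $k$, the total $z$-weight of its interior vertices is at least $1-y_{vk}$.

Let $\delta(u,v)$ be the least $z$-weight of a path from $u$ to $v$, counting every vertex except the last. Thus $\delta(v,v)=0$, and $\delta(u,v)=\infty$ if there is no such path. Choose $\rho$ uniformly from $(0,1/4)$. Independently, choose a uniformly random ordering of the vertices. Say that $u$ \emph{reaches} $v$ if $\delta(u,v)\leq\rho$. The \emph{center} of $v$ is the first vertex in the ordering that reaches $v$. Put $v$ in $\cZ$ if its center $u$ satisfies $\delta(u,v)+z_v>\rho$.

\subsubsection{The Components Are Small}
If $v\notin\cZ$, then the center of $v$ also reaches every neighbor of $v$. So if two adjacent vertices both lie outside $\cZ$, each of their centers reaches both of them, and the two centers coincide. Every remaining component therefore has a single center.

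Two vertices $v,k$ of a component are thus joined by a walk through this center. The walk contains a path whose interior has weight at most $2\rho\leq1/2$. Hence $y_{vk}\geq1/2$, and
\begin{equation}
\sum_\cC|\cC|^2\leq2\sum_{v,k}y_{vk}.\label{eq:comp}
\end{equation}

\subsubsection{The Separator Is Small}
Fix $v$, and list the vertices as $u_1,u_2,\cdots$ in nondecreasing order of $\delta(u_i,v)$. Suppose that $v\in\cZ$ and its center is $u_i$. Then $\delta(u_i,v)\leq\rho<\delta(u_i,v)+z_v$, which has probability at most $4z_v$. Moreover, all of $u_1,\cdots,u_i$ reach $v$, so $u_i$ must come first among them in the random ordering. This is an independent event of probability $1/i$. Summing over $i$ and $v$,
\begin{equation}
\mathrm E|\cZ|\leq4(1+\ln K)\sum_vz_v .\label{eq:sep}
\end{equation}
Together, \eqref{eq:comp} and \eqref{eq:sep} imply \eqref{eq:flowcut}.\hfill$\square$

\section{Conclusion}
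The cooperation gain of an X network was bounded from below by flows and from above by covers of its sharing pattern. This determines the order of the gain for spiral and lattice assignments and for the best assignment of order two. It determines the gain within a logarithmic factor for every assignment of bounded degree. The key step, \eqref{eq:telescope}--\eqref{eq:key}, lets a chain of distinct messages stand in for one forwarded message at no loss of surplus.

Two questions remain. The first is whether the logarithmic factor is necessary, and in particular whether a bounded order can give a gain linear in $K$. The second concerns the interference channel \cite{EAV14}. Our chains need a message for the same receiver at every step of a path, so the scheme does not apply there.

\appendix
\section{A Cover for Every Assignment of Order Two}\label{app:two}
Write $\cT_s=\{s,\psi(s)\}$, where $\psi(s)=s$ is allowed, and let $R=\lceil\sqrt K\rceil$. Each component of the directed graph $s\to\psi(s)$ contains exactly one cycle, possibly a loop. Choose a root on that cycle, and regard $\psi(s)$ as the parent of every other vertex $s$. The component becomes a rooted tree.

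While the root has at least $R$ remaining proper descendants, choose a deepest vertex $u$ that has at least $R$ of them. The remaining subtree of each child of $u$ has at most $R$ vertices. So some union $\cA$ of these subtrees has $R\leq|\cA|<2R$. Remove $\cA$, and note that $\cT(\cA)\subset\cA\cup\{u\}$.

When the process stops, at most $R$ vertices remain. They form one last set $\cA$, with $\cT(\cA)\subset\cA\cup\{\psi(\mathrm{root})\}$. If nothing was removed from the component, then $\cT(\cA)=\cA$.

Over all components, at most $K/R$ sets are removed, so at most $K/R$ components lose any vertices. The resulting partition therefore has $g=\sum_\cA(t_\cA-|\cA|)\leq2K/R$ and $t_\cA\leq2R$. Its cost is
\begin{equation}
\kappa\ \leq\ g+\frac{2R(K+g)}K\ \leq\ \frac{2K}R+2R+4\ \leq\ 4\sqrt K+6 .
\end{equation}
By Theorem \ref{thm:main}, $\Gamma\leq2\sqrt K+3$.

\end{document}
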